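\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{notn}{Notation}
\newtheorem{remark}{Remark}

\newcommand\Om{\Omega}
\newcommand\Z{\mathbb{Z}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\Abf{\mathbf{A}}
\newcommand\Gbf{\mathbf{G}}
\newcommand\Pbf{\mathbf{P}}
\newcommand\Xbf{\mathbf{X}}
\newcommand\Gcal{\mathcal{G}}
\newcommand\Hbar{\overline{H}}
\newcommand{\limn}[1]{\operatorname{lim}^{#1}}
\newcommand\dom{\operatorname{dom}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\res{\mathbin{\upharpoonright}}

\title[A short proof of the consistent additivity of strong homology]{A short proof that strong homology is consistently additive for locally compact separable metric spaces}
\author{Claude}
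\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bannister, Bergfalk, and Moore that strong homology is consistently additive and compactly supported on locally compact separable metric spaces. The proof uses no large cardinals, partition relations, or higher-dimensional $\Delta$-systems. In their place is a single formula, which trivializes a cocycle by evaluating its name at one-point modifications of a Cohen generic. It shows that adding $\aleph_{n+1}$ Cohen reals to any model forces $\limn{n}\Abf=0$, and that adding $\aleph_\omega$ Cohen reals suffices for the conclusions about strong homology.
\end{abstract}

\maketitle

\section{Introduction}

The axioms of Eilenberg and Steenrod \cite{ES} determine the homology of a finite polyhedron, but they say little about how the homology of a noncompact space is assembled from that of its parts. Two further conditions address this point. The first is Milnor's \cite{Milnor}.

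\begin{defn}
Let $H_\bullet$ be a homology theory and $\mathcal{C}$ a class of spaces. We call $H_\bullet$ \emph{additive on $\mathcal{C}$} if the natural maps
\[
\bigoplus_\alpha H_m(X_\alpha)\to H_m\Big(\coprod_\alpha X_\alpha\Big)
\]
are isomorphisms whenever the spaces $X_\alpha$ and their sum belong to $\mathcal{C}$. We call it \emph{compactly supported on $\mathcal{C}$} if the natural maps
\[
H^c_m(X):=\varinjlim_{K\subseteq X\text{ compact}}H_m(K)\to H_m(X)
\]
are isomorphisms for all $X\in\mathcal{C}$.
\end{defn}

Strong homology $\Hbar_\bullet$ is a strong shape invariant extension of Steenrod homology from metric compacta to all spaces \cite{SSH}. Whether it satisfies these conditions on familiar classes of spaces depends on set theory. Marde\v{s}i\'{c} and Prasolov \cite{MP} found an obstruction to both in the derived limits $\limn{n}\Abf$ of an inverse system indexed by ${}^\omega\omega$, and they proved that the Continuum Hypothesis implies $\limn{1}\Abf\neq 0$. Bergfalk and Lambie-Hanson \cite{BLH} showed that $\limn{n}\Abf=0$ for all $n\geq 1$ after an iteration of Hechler forcing of weakly compact length. Bannister, Bergfalk, and Moore \cite{BBM} then proved that in this model strong homology is additive and compactly supported on locally compact separable metric spaces. Their main theorem is thus that this assertion is consistent relative to a weakly compact cardinal.

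That theorem has since received other proofs. Bannister, Bergfalk, Moore, and Todorcevic \cite{BBMT} factored the argument through a partition hypothesis. Bergfalk, Hru\v{s}\'{a}k, and Lambie-Hanson \cite{BHLH} obtained the vanishing of the groups $\limn{n}\Abf$ without large cardinals, by adding $\beth_\omega$ Cohen reals. Bannister proved that the conclusions about strong homology hold in their model too \cite{Ban1}, and later that these conclusions follow outright from the vanishing of the groups $\limn{n}\Abf$ \cite{Ban2}. Each of these routes contains the same two laborious steps. A family of forcing conditions indexed by tuples is first made homogeneous by higher-dimensional Ramsey theory, and a trivialization of a cocycle is then assembled from the homogeneous data by a recursive or subdivision calculation.

Our purpose is to dispense with both steps. We prove the following form of the theorem.

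\begin{thm}\label{main}
Let $\lambda\geq\aleph_\omega$ be a cardinal. After adding $\lambda$ Cohen reals, strong homology with any coefficient group is compactly supported and additive on the class of locally compact separable metric spaces. In particular, this conclusion is consistent with ZFC if ZFC is consistent.
\end{thm}

The idea can be stated briefly. A cocycle for $\Abf$ consists of finitely supported functions on $\omega\times\omega$. At a single point $e\in\omega\times\omega$ it is trivialized by the usual cone construction, whose vertex may be any real with $e$ under its graph. No one real serves for every $e$, and letting the vertex vary with $e$ tends to destroy the finiteness of supports. We therefore take the $\beta$th Cohen real as the vertex for every $e$, and \emph{let the generic vary with $e$}, changing one value so that $e$ lies under that real. Supports now remain finite, because a forcing condition notices such changes in only finitely many columns.

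This is Lemma \ref{key}, and it is the new ingredient of the paper. The remaining steps are streamlined versions of known ones, and we prove them in full. The plan of trivializing a cocycle on a set of Cohen reals and then extending the trivialization by induction on the degree (Lemma \ref{extend}) comes from \cite{BHLH}; the extension step was cast as a ZFC theorem in \cite{Ban1}. The passage from vanishing to additivity of derived limits (Lemma \ref{add}) follows \cite{Ban2}. The final section follows \cite{BBM}, except that a proper function takes the place of Milnor's telescope. Apart from textbook forcing and homological algebra, we assume only the classical facts about strong homology listed in the next section.

\section{Background and conventions}

We refer to \cite{Kunen} for forcing and to \cite{SSH} for derived limits and strong homology. The set of $n$-element subsets of $X$ is denoted $[X]^n$.

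\begin{notn}
Let $\Om$ be ${}^\omega\omega$ with the coordinatewise order, and let $E=\omega\times\omega$. The sets $\{i\}\times\omega$ are the \emph{columns} of $E$. For $x\in\Om$ put
\[
I(x)=\{(i,j)\in E\mid j\leq x(i)\}.
\]
\end{notn}

The inverse systems of abelian groups indexed by $\Om$ form an abelian category $\mathsf{Ab}^\Om$, in which exactness and direct sums are termwise. The right derived functors of $\lim:\mathsf{Ab}^\Om\to\mathsf{Ab}$ are denoted $\limn{n}$. For an abelian group $B$, the system $\Abf[B]$ has terms $\bigoplus_{I(x)}B$, and its bonding maps are the projections. The system $\Abf$ of \cite{MP} is $\Abf[\Z]$.

For an infinite cardinal $\lambda$, the forcing $\Pbb_\lambda$ which adds $\lambda$ Cohen reals consists of the finite partial functions from $\lambda\times\omega$ to $\omega$. It has the countable chain condition and so preserves cardinals. We identify a generic filter with its union $g:\lambda\times\omega\to\omega$; the $\alpha$th Cohen real is $g(\alpha,\cdot)$. If $g'$ differs from $g$ at just one argument, then $g'$ is also generic and $V[g']=V[g]$. Indeed, transposing two values at a fixed argument defines an automorphism of $\Pbb_\lambda$ in $V$.

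Homology groups are taken with a fixed coefficient group, which we suppress, and their degrees range over all integers. For an inverse system of spaces $\Xbf$, we write $H_m(\Xbf)$ for the inverse system of its singular homology groups. The following facts are theorems of ZFC.

\begin{enumerate}
\item[(S1)] Strong homology satisfies the Eilenberg--Steenrod axioms on closed pairs of metrizable spaces \cite[Chapter 19]{SSH}. Hence it is finitely additive, and there is a natural Mayer--Vietoris sequence for any two closed subsets of a metrizable space whose interiors cover that space.

\item[(S2)] Strong homology is defined on inverse systems of spaces, and $\Hbar_m(X)$ is naturally isomorphic to $\Hbar_m(\Xbf)$ for any ANR-resolution $X\to\Xbf$ \cite{Note,MP}. An inverse system of compact polyhedra is an ANR-resolution of its limit, and every compact metric space is the limit of a tower of compact polyhedra \cite[Chapter I]{MS}. If $X_i$ is the limit of such a tower $(X_{i,j})_{j\in\omega}$ for each $i\in\omega$, then $(\coprod_i X_{i,x(i)})_{x\in\Om}$ is an ANR-resolution of $\coprod_i X_i$ \cite[Theorem 6]{MP}.

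\item[(S3)] (The Miminoshvili sequences; see \cite[Section 4]{MP}.) There are natural towers of groups $(\Hbar^{(s)}_m(\Xbf))_{s\in\omega}$ with $\Hbar^{(0)}_m(\Xbf)=\lim H_m(\Xbf)$, and natural exact sequences
\begin{gather*}
\limn{s}H_{m+s}(\Xbf)\to\Hbar^{(s)}_m(\Xbf)\to\Hbar^{(s-1)}_m(\Xbf)\to\limn{s+1}H_{m+s}(\Xbf)\qquad(s\geq 1),\\
0\to\limn{1}_s\Hbar^{(s)}_{m+1}(\Xbf)\to\Hbar_m(\Xbf)\to\limn{}_s\Hbar^{(s)}_m(\Xbf)\to 0.
\end{gather*}
When $s=1$, the first map of the first sequence is injective.
\end{enumerate}

We use (S3) only when $\limn{s}H_q(\Xbf)=0$ for all $q$ and all $s\geq 2$. In that case the towers are constant from $s=1$ on, so $\Hbar_m(\Xbf)\cong\Hbar^{(1)}_m(\Xbf)$ and there is a natural exact sequence
\begin{equation}\label{milnor}
0\to\limn{1}H_{m+1}(\Xbf)\to\Hbar_m(\Xbf)\to\lim H_m(\Xbf)\to 0.
\end{equation}

\section{Cocycles and the derived limits of $\Abf[B]$}\label{sec:cocycles}

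In this section we describe a complex which computes $\limn{n}\Abf[B]$, and we give a criterion for trivializations to extend. We work in ZFC. Fix an abelian group $B$ and an enumeration $\langle x_\alpha\mid\alpha<\theta\rangle$ of $\Om$. For finite $a\subseteq\theta$ let $I(a)=\bigcap_{\alpha\in a}I(x_\alpha)$, with $I(\varnothing)=E$. If $a=\{\alpha_0>\dots>\alpha_n\}$ is listed in \emph{decreasing} order, let $a^k=a\setminus\{\alpha_k\}$.

\begin{defn}
Let $\gamma\leq\theta$ and $n\geq -1$. An \emph{$n$-cochain on $\gamma$} is a family $\Phi=\langle\Phi_a\mid a\in[\gamma]^{n+1}\rangle$ of functions $E\to B$ such that each $\Phi_a$ vanishes outside $I(a)$ and vanishes on all but finitely many columns. These families form a group $C^n(\gamma)$, and we set $C^{-2}(\gamma)=0$. Define $\delta:C^n(\gamma)\to C^{n+1}(\gamma)$ by
\[
(\delta\Phi)_a(e)=\sum_{k=0}^{n+1}(-1)^k\Phi_{a^k}(e)\qquad\text{for }e\in I(a).
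\]
We write $H^n(\gamma)$ for the cohomology of this complex.
\end{defn}

If $a\neq\varnothing$, then $I(a)$ meets each column in a finite set, so $\Phi_a$ is just a finitely supported function on $I(a)$.

\begin{lem}\label{compute}
$\limn{n}\Abf[B]\cong H^n(\theta)$ for all $n\geq 1$.
\end{lem}

\begin{proof}
For nonempty finite $a\subseteq\theta$, let $x_a$ be the pointwise minimum of $\{x_\alpha\mid\alpha\in a\}$. Let $\Pbf_a$ be the subsystem of the constant system $\Z$ whose term at $y$ is $\Z$ if $y\leq x_a$ and $0$ otherwise. Then $\Hom(\Pbf_a,\Gbf)=G_{x_a}$ for every $\Gbf\in\mathsf{Ab}^\Om$, so $\Pbf_a$ is projective. With the simplicial boundary maps, the systems $\bigoplus_{a\in[\theta]^{n+1}}\Pbf_a$ $(n\geq 0)$ form a resolution of $\Z$, since at each $y$ they give the chain complex of the full simplex on the nonempty set $\{\alpha\mid y\leq x_\alpha\}$. As $\lim=\Hom(\Z,-)$, we may compute $\limn{n}\Abf[B]=\operatorname{Ext}^n(\Z,\Abf[B])$ by applying $\Hom(-,\Abf[B])$ to this resolution. The result is $C^0(\theta)\to C^1(\theta)\to\cdots$.
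\end{proof}

\begin{notn}
Let $\Phi\in C^n(\gamma)$ and $\beta<\gamma$. The restriction of $\Phi$ to $[\beta]^{n+1}$ is denoted $\Phi\res\beta$. Define $L_\beta\Phi\in C^{n-1}(\beta)$ by $(L_\beta\Phi)_b=\Phi_{b\cup\{\beta\}}$, with $L_\beta\Phi=0$ if $n=-1$. Let $\chi_\beta$ be the operator which multiplies every function in a cochain by the characteristic function of $I(x_\beta)$.
\end{notn}

The operator $\chi_\beta$ commutes with $\delta$. Separating the term $k=0$ in the definition of $\delta$ gives
\begin{equation}\label{cone}
L_\beta\delta\Phi=\chi_\beta(\Phi\res\beta)-\delta L_\beta\Phi.
\end{equation}

\begin{lem}\label{extend}
Let $n\geq 0$ and $\mu\leq\gamma\leq\theta$, and suppose that $H^{n-1}(\beta)=0$ whenever $\mu\leq\beta<\gamma$. If $\Phi$ is an $n$-cocycle on $\gamma$ and $\Phi\res\mu$ is a coboundary, then $\Phi$ is a coboundary.
\end{lem}

\begin{proof}
We extend a solution $\Theta$ of $\delta\Theta=\Phi\res\mu$ one ordinal at a time, taking unions at limits. Suppose that $\mu\leq\beta<\gamma$ and that $\Theta\in C^{n-1}(\beta)$ satisfies $\delta\Theta=\Phi\res\beta$. Put $\Xi=\chi_\beta\Theta-L_\beta\Phi$. By \eqref{cone},
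\[
\delta\Xi=\chi_\beta(\Phi\res\beta)-\delta L_\beta\Phi=L_\beta\delta\Phi=0,
\]
so $\Xi=\delta\Upsilon$ for some $\Upsilon\in C^{n-2}(\beta)$. Extend $\Theta$ to $\Theta'\in C^{n-1}(\beta+1)$ by setting $L_\beta\Theta'=\chi_\beta\Upsilon$. Since $\chi_\beta\Xi=\Xi$, another use of \eqref{cone} gives
\[
L_\beta\delta\Theta'=\chi_\beta\Theta-\Xi=L_\beta\Phi.
\]
Hence $\delta\Theta'=\Phi\res(\beta+1)$.
\end{proof}

\section{A vanishing theorem for $\limn{n}\Abf[B]$}\label{sec:vanishing}

This section contains all of the forcing in the paper. For $n=1$ and $B=\Z$, the sufficiency of $\aleph_2$ Cohen reals in the next theorem is due to Kamo \cite{Kamo}.

\begin{thm}\label{vanishing}
Let $B$ be an abelian group in $V$, let $n\geq 1$, and let $\lambda\geq\aleph_{n+1}$. Then $\Pbb_\lambda$ forces that $\limn{n}\Abf[B]=0$.
\end{thm}

A free abelian group in a forcing extension is isomorphic to $\bigoplus_\nu\Z$ for some ordinal $\nu$, and this group belongs to $V$. The theorem therefore has the following consequence.

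\begin{cor}\label{free}
If $\lambda\geq\aleph_\omega$, then $\Pbb_\lambda$ forces
\begin{equation}\tag{$*$}\label{star}
\limn{n}\Abf[F]=0\text{ for every free abelian group }F\text{ and every }n\geq 1.
\end{equation}
\end{cor}

To prove the theorem, let $g$ be $\Pbb_\lambda$-generic over $V$ and work in $V[g]$. Choose the enumeration of Section \ref{sec:cocycles} so that it begins with the Cohen reals: $x_\alpha=g(\alpha,\cdot)$ for $\alpha<\lambda$. For $\gamma\leq\lambda$, the complex $C^\bullet(\gamma)$ is then defined from $B$ and the generic alone.

\begin{lem}\label{key}
Let $n\geq 0$, and let $\mu$ be an infinite cardinal with $\mu^+\leq\lambda$. If $\Phi$ is an $n$-cocycle on $\mu^+$, then $\Phi\res\mu$ is a coboundary.
\end{lem}

\begin{proof}
Fix a name $\dot\Phi$ for $\Phi$ and a condition $p\subseteq g$ forcing that $\dot\Phi$ is an $n$-cocycle on $\mu^+$. Then $p$ forces each $\dot\Phi_a$ to be a finitely supported function $E\to B$, and hence to lie in $V$. In $V$, choose for each $a\in[\mu]^{n+1}$ a maximal antichain below $p$ of conditions deciding $\dot\Phi_a$. These antichains are countable, so together they contain at most $\mu$ conditions. Fix $\beta$ with $\mu\leq\beta<\mu^+$ such that $\{\beta\}\times\omega$ is disjoint from $\dom(p)$ and from the domains of all these conditions.

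For $e=(i,j)\in E$, let $g^e$ be the result of resetting the value of $g$ at $(\beta,i)$ to $j$, and let $\Phi^e$ be the interpretation of $\dot\Phi$ by $g^e$. The family $\langle\Phi^e\mid e\in E\rangle$ is defined from $g$ and $\dot\Phi$, so it belongs to $V[g]$. It has two properties.
\begin{enumerate}
\item[(a)] $\Phi^e$ is an $n$-cocycle with respect to the Cohen reals of $g^e$, because $g^e$ is generic and extends $p$. The first $\mu$ of these reals are still the $x_\alpha$, and $e$ lies on the graph of the $\beta$th.
\item[(b)] $\Phi^e\res\mu=\Phi\res\mu$, because $g^e$ and $g$ extend the same member of each chosen antichain.
\end{enumerate}
For $b\in[\mu]^n$ and $e\in E$, define
\[
\Theta_b(e)=\Phi^e_{b\cup\{\beta\}}(e).
\]

We first check that $\Theta\in C^{n-1}(\mu)$. By (a), $\Theta_b$ vanishes outside $I(b)$. Choose a condition $q\subseteq g$ deciding $\dot\Phi_{b\cup\{\beta\}}$. For all but finitely many $i$ we have $(\beta,i)\notin\dom(q)$. For such $i$ we have $q\subseteq g^{(i,j)}$ for every $j$, so $\Theta_b$ agrees with $\Phi_{b\cup\{\beta\}}$ on the whole $i$th column. Thus $\Theta_b$ vanishes on all but finitely many columns.

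Now let $a\in[\mu]^{n+1}$ and $e\in I(a)$. By (a), the point $e$ belongs to $I(a\cup\{\beta\})$ as computed from $g^e$. The cocycle equation for $\Phi^e$ at this point, together with (b), gives
\[
\Phi_a(e)=\Phi^e_a(e)=\sum_{k=0}^n(-1)^k\Phi^e_{a^k\cup\{\beta\}}(e)=\sum_{k=0}^n(-1)^k\Theta_{a^k}(e).
\]
Hence $\Phi\res\mu=\delta\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
By Lemma \ref{compute}, it is enough to prove the following by induction on $n\geq -1$:
\[
\text{if }\omega_{n+1}\leq\lambda\text{ and }\omega_{n+1}\leq\gamma\leq\theta,\text{ then }H^n(\gamma)=0.
\]
A $(-1)$-cocycle on $\gamma\geq\omega$ is a function on $E$ which vanishes on $I(x_\alpha)$ for all $\alpha<\gamma$. By genericity the sets $I(x_\alpha)$ with $\alpha<\omega$ cover $E$, so this function is zero.

Let $n\geq 0$, and let $\Phi$ be an $n$-cocycle on $\gamma\geq\omega_{n+1}$. Lemma \ref{key}, applied to $\Phi\res\omega_{n+1}$, shows that $\Phi\res\omega_n$ is a coboundary. By the induction hypothesis, $H^{n-1}(\beta)=0$ whenever $\omega_n\leq\beta<\gamma$. By Lemma \ref{extend}, $\Phi$ is a coboundary.
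\end{proof}

The next two remarks are not needed for Theorem \ref{main}.

\begin{remark}
The bound $\aleph_{n+1}$ in Theorem \ref{vanishing} cannot be lowered. Adding $\aleph_n$ Cohen reals to a model of GCH forces $\mathfrak{d}=\aleph_n$, and Casarosa and Lambie-Hanson \cite{CLH} proved that this implies $\limn{n}\Abf[\bigoplus_{\omega_n}\Z]\neq 0$.
\end{remark}

\begin{remark}
The proofs in Sections \ref{sec:cocycles} and \ref{sec:vanishing} never use that the set of columns is countable. For any infinite cardinal $\kappa$, they apply unchanged with $\Om={}^\kappa\omega$, with $E=\kappa\times\omega$, and with conditions defined on finite subsets of $\lambda\times\kappa$. The analogue of $\Abf$ in this setting is denoted $\Abf_\kappa$. Taking $\lambda=\aleph_\omega$ and $\kappa=\kappa^{\aleph_0}\geq\aleph_\omega$, we obtain a model in which $2^{\aleph_0}=\kappa$ and $\limn{n}\Abf_\kappa=0$ for all $n\geq 1$. This answers Bannister's question \cite{Ban2} of whether $\limn{2}\Abf_{2^{\aleph_0}}$ can vanish.
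\end{remark}

\section{An additivity lemma for $\Om$-systems}

The rest of the argument takes place in ZFC, under the hypothesis \eqref{star}. We borrow the next term from \cite{BBM}, dropping the requirement made there that the groups be finitely generated.

\begin{defn}
An \emph{$\Om$-system} $\Gcal$ is a sequence of towers of abelian groups $G_{i,0}\leftarrow G_{i,1}\leftarrow\cdots$ $(i\in\omega)$. It determines the inverse systems $\Gbf_i=(G_{i,x(i)})_{x\in\Om}$ and their termwise sum $\Gbf=\bigoplus_i\Gbf_i$.
\end{defn}

\begin{lem}\label{add}
Assume \eqref{star}, and let $\Gcal$ be an $\Om$-system. Then the natural map $\bigoplus_i\limn{s}\Gbf_i\to\limn{s}\Gbf$ is an isomorphism for all $s\geq 0$, and both sides vanish for $s\geq 2$.
\end{lem}

\begin{proof}
Suppose first that $\Gcal$ is \emph{split}, meaning that $G_{i,j}=\bigoplus_{k\leq j}B_{(i,k)}$ for some groups $B_e$ $(e\in E)$, with the projections as bonding maps. Then $\Gbf$ has terms $\bigoplus_{e\in I(x)}B_e$. We claim that $\limn{s}\Gbf=0$ for $s\geq 1$. If every $B_e$ is free, this holds by \eqref{star}, since $\Gbf$ is a direct summand of $\Abf[\bigoplus_e B_e]$. In general, free resolutions $0\to F'_e\to F_e\to B_e\to 0$ give an exact sequence $0\to\mathbf{F}'\to\mathbf{F}\to\Gbf\to 0$, and the claim follows from the long exact sequence of derived limits. The higher limits of the summands $\Gbf_i$ then vanish as well.

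Still in the split case, an element of $\lim\Gbf$ is an element of $\prod_e B_e$ whose support meets each $I(x)$ in a finite set. A subset of $E$ has this property exactly when it lies in finitely many columns. Therefore
\begin{equation}\label{limzero}
\lim\Gbf=\bigoplus_i\prod_k B_{(i,k)}=\bigoplus_i\lim\Gbf_i.
\end{equation}

Now let $\Gcal$ be arbitrary, with bonding maps $\pi_{k,j}:G_{i,j}\to G_{i,k}$. Consider the exact sequences
\[
0\to G_{i,j}\to\bigoplus_{k\leq j}G_{i,k}\to\bigoplus_{k<j}G_{i,k}\to 0,
\]
whose maps are $u\mapsto(\pi_{k,j}u)_{k\leq j}$ and $(u_k)_{k\leq j}\mapsto(u_k-\pi_{k,k+1}u_{k+1})_{k<j}$. They are compatible as $j$ varies, and so form an exact sequence $0\to\Gcal\to\Gcal'\to\Gcal''\to 0$ in which $\Gcal'$ and $\Gcal''$ are split. It follows that $\limn{s}\Gbf=0$ for $s\geq 2$ and that
\[
0\to\lim\Gbf\to\lim\Gbf'\to\lim\Gbf''\to\limn{1}\Gbf\to 0
\]
is exact. The same holds for each $\Gbf_i$. By \eqref{limzero}, the middle map is the direct sum of the maps $\lim\Gbf'_i\to\lim\Gbf''_i$, so its kernel and cokernel are the direct sums of theirs.
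\end{proof}

\section{From additivity to compact supports for strong homology}

In view of Corollary \ref{free}, Theorem \ref{main} is a consequence of the following.

\begin{thm}\label{top}
Assume \eqref{star}. Then strong homology is compactly supported and additive on the class of locally compact separable metric spaces.
\end{thm}

We begin with sums of compact spaces.

\begin{lem}\label{sums}
Assume \eqref{star}, and let $X_i$ $(i\in\omega)$ be compact metric spaces. Then the natural map $\bigoplus_i\Hbar_m(X_i)\to\Hbar_m(\coprod_i X_i)$ is an isomorphism for every integer $m$.
\end{lem}

\begin{proof}
Write $X_i$ as the limit of a tower of compact polyhedra $(X_{i,j})_{j\in\omega}$. By (S2), the systems $\Xbf_i=(X_{i,x(i)})_{x\in\Om}$ and $\Xbf=(\coprod_i X_{i,x(i)})_{x\in\Om}$ are ANR-resolutions of $X_i$ and $\coprod_i X_i$. The termwise inclusions $\Xbf_i\to\Xbf$ are compatible with the inclusions of the summands.

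Singular homology is additive, so $H_q(\Xbf)=\bigoplus_i H_q(\Xbf_i)$ for each $q$. Apply Lemma \ref{add} to the $\Om$-systems $(H_q(X_{i,j}))_{i,j}$. Its vanishing assertion makes \eqref{milnor} available for $\Xbf$ and for each $\Xbf_i$, and we obtain a commutative diagram with exact rows:
\[
\begin{array}{ccccccccc}
0&\to&\bigoplus_i\limn{1}H_{m+1}(\Xbf_i)&\to&\bigoplus_i\Hbar_m(\Xbf_i)&\to&\bigoplus_i\lim H_m(\Xbf_i)&\to&0\\[2pt]
&&\downarrow&&\downarrow&&\downarrow\\[2pt]
0&\to&\limn{1}H_{m+1}(\Xbf)&\to&\Hbar_m(\Xbf)&\to&\lim H_m(\Xbf)&\to&0.
\end{array}
\]
The outer vertical maps are isomorphisms by Lemma \ref{add}. Hence so is the middle one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
A compact subset of a topological sum meets only finitely many summands, and $\Hbar_\bullet$ is finitely additive. Hence $\Hbar^c_\bullet$ is additive on metrizable spaces. It is therefore enough to show that $\Hbar^c_\bullet(X)\to\Hbar_\bullet(X)$ is an isomorphism for each locally compact separable metric space $X$. When $X$ is a countable sum of compact spaces, this is Lemma \ref{sums}.

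In general, fix a proper continuous function $f:X\to[0,\infty)$, for instance the reciprocal of the distance to $\infty$ in a metric on the one-point compactification of $X$. Put
\[
Y=\bigcup_{k\in\omega}f^{-1}[4k,4k+3],\qquad Z=\bigcup_{k\in\omega}f^{-1}[4k+2,4k+5].
\]
These sets are closed, and their interiors cover $X$. Each of $Y$, $Z$, and $Y\cap Z=\bigcup_{k\geq 1}f^{-1}[2k,2k+1]$ is a countable topological sum of compact spaces.

By (S1), there are compatible Mayer--Vietoris sequences for $(X;Y,Z)$ and for $(K;K\cap Y,K\cap Z)$, where $K$ ranges over the compact subsets of $X$. The direct limit over $K$ is an exact sequence
\[
\cdots\to\Hbar^c_m(Y\cap Z)\to\Hbar^c_m(Y)\oplus\Hbar^c_m(Z)\to\Hbar^c_m(X)\to\Hbar^c_{m-1}(Y\cap Z)\to\cdots
\]
which maps to the Mayer--Vietoris sequence of $(X;Y,Z)$. This map is an isomorphism on all terms involving $Y$, $Z$, or $Y\cap Z$. By the Five Lemma, $\Hbar^c_m(X)\to\Hbar_m(X)$ is an isomorphism for every $m$.
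\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
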